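\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=1.3in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\mathrm{Ric}^{(1)}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}

\title{A remark on first-Chern-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Angella--Calamai--Spotti classification of
compact first-Chern-Einstein manifolds with non-trivial Einstein factor.
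A scalar linear ordinary differential equation takes the place of Gauduchon's
theorem and of all integration by parts.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns Hermitian metrics $\omega$ on a connected complex manifold
$X$ of dimension $n\geq2$ whose first Chern-Ricci form satisfies
$$ \Ric(\omega)=\lambda\,\omega $$
for some real function $\lambda$. For earlier work on this equation, see
\cite{goldberg, ACS} and, in the case $\lambda\equiv0$, \cite{tosatti}.

\subsection*{The classification}
Angella, Calamai and Spotti described all solutions with $\lambda\not\equiv0$
on compact manifolds. Our purpose is to give a simpler proof of their result,
which is the first theorem stated in \cite{ACS}.

\begin{thmm}[see Theorem \ref{thm:main}, after {\cite[Section 2]{ACS}}]
On a compact connected complex manifold of dimension $n\geq2$, the
first-Chern-Einstein metrics with $\lambda\not\equiv0$ are exactly the metrics
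$e^{f/n}\eta$, where $\eta$ is a K\"ahler metric in $\pm2\pi c_1(X)$ and $f$ is
a Ricci potential of $\eta$. The Einstein factor is $\pm e^{-f/n}$, and each
such metric is the only solution in its conformal class, up to a constant
multiple.
\end{thmm}

The difficulty is to exclude zeros of $\lambda$. Once this is done, the closed
form $\pm\Ric(\omega)=|\lambda|\,\omega$ is itself the required K\"ahler metric.

The proof in \cite{ACS} first passes to a conformal Gauduchon metric. The
existence of that metric \cite{gauduchon} rests on Fredholm theory and on the
strong maximum principle for elliptic operators. The proof then compares the
Chern and Hodge Laplacians and integrates by parts, to show that the rescaled
Einstein factor is constant.

Here we keep the given metric. If $\theta$ is its Lee form, the closedness of
$\lambda\omega$ gives
$$ (n-1)\,d\lambda+\lambda\,\theta=0 . $$
Along any path this is a linear ordinary differential equation, so a single zero
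forces $\lambda\equiv0$. Applied a second time, the same observation proves
uniqueness. Compactness is needed only for uniqueness and for the converse
construction.

\subsection*{Related arguments}
The ingredients are classical, and special cases of the argument are in the
literature. Goldberg \cite[Theorem 4]{goldberg}, as quoted in \cite{ACS},
related the constancy of $\lambda$ to the vanishing of the trace of the torsion.
For balanced metrics, where $\theta=0$, J.~Yang
\cite[proof of Theorem 1.3]{yang} proves that $\lambda$ is constant by the same
wedge product that we use.

The closest argument we know is due to Chen, Chen and Nie
\cite[proof of Theorem 1.2]{CCN}, who also refer to work of Vaisman. They show
that a closed multiple of a \emph{locally conformally K\"ahler} form vanishes
identically or nowhere, using local primitives of the Lee form. In our situation
$\theta$ is not known in advance to be closed. The point of this note is that
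closedness is unnecessary, because one can integrate along paths, and that this
is enough for the whole classification.

\section{Preliminaries and notation}

Manifolds are connected, and functions and forms are smooth. We identify a
Hermitian metric on $X^n$ with its positive $(1,1)$-form, locally
$\omega=\sqrt{-1}\,h_{i\bar j}\,dz^i\wedge d\bar z^j$.

\subsection{The first Chern-Ricci form and conformal changes}
The \emph{first Chern-Ricci form} of $\omega$ is
$$ \Ric(\omega)=-\ddbar\log\det(h_{i\bar j}) . $$
It is a closed real $(1,1)$-form representing $2\pi c_1(X)$. Multiplying
$\omega$ by $e^u$ multiplies the determinant by $e^{nu}$, so
\begin{equation}\label{eq:conf}
\Ric(e^u\omega)=\Ric(\omega)-n\ddbar u .
\end{equation}

\begin{defi}
The metric $\omega$ is \emph{first-Chern-Einstein} (weak-(1)-Chern-Einstein in
\cite{ACS}) if $\Ric(\omega)=\lambda\omega$ for a real function $\lambda$,
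called its \emph{Einstein factor}.

Let $\varepsilon\in\{1,-1\}$, and let $\eta$ be a K\"ahler metric in
$2\pi\varepsilon\,c_1(X)$. A \emph{Ricci potential} of $\eta$ is a real function
$f$ such that
$$ \Ric(\eta)=\varepsilon\eta+\ddbar f . $$
If $X$ is compact and such an $\eta$ exists, $X$ is called \emph{Fano} when
$\varepsilon=1$ and \emph{anti-Fano} when $\varepsilon=-1$.
\end{defi}

A real function $u$ with $\partial\bar\partial u=0$ is harmonic in every
holomorphic chart, so it is constant if $X$ is compact. In particular, two Ricci
potentials of $\eta$ on a compact manifold differ by a constant.

\subsection{The Lee form}
At a given point, choose a real coframe $a_1,b_1,\dots,a_n,b_n$ with
$\omega=\sum_j a_j\wedge b_j$. Then $a_j\wedge\omega^{n-1}$ is a non-zero
multiple of the product of all the coframe elements except $b_j$, and likewise
with $a_j$ and $b_j$ exchanged. Hence
\begin{equation}\label{eq:iso}
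\wedge^1T^*X\longrightarrow\wedge^{2n-1}T^*X,\qquad
\alpha\longmapsto\alpha\wedge\omega^{n-1},
\end{equation}
is an isomorphism of vector bundles. There is therefore a unique smooth real
$1$-form $\theta$ on $X$, the \emph{Lee form}, with
$d(\omega^{n-1})=\theta\wedge\omega^{n-1}$.

\section{First-Chern-Einstein metrics}

We begin with the lemma that replaces Gauduchon's theorem. It does not require
$X$ to be compact.

\begin{lem}\label{lem:sign}
Let $(X^n,\omega)$ be a Hermitian manifold with $n\geq2$, and let $\mu$ be a
real function with $d(\mu\omega)=0$. Then $\mu$ is everywhere positive,
everywhere negative, or identically zero.
\end{lem}

\begin{proof}
We have
$$ 0=(n-1)\,d(\mu\omega)\wedge\omega^{n-2}
    =\bigl((n-1)\,d\mu+\mu\,\theta\bigr)\wedge\omega^{n-1} , $$
so $(n-1)\,d\mu+\mu\,\theta=0$ by \eqref{eq:iso}. Join any two points $p,q\in X$
by a smooth path $\gamma$. The function $y=\mu\circ\gamma$ satisfies
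$y'=-\frac{1}{n-1}\theta(\gamma')\,y$, and thus
$$ \mu(q)=\mu(p)\,\exp\Bigl(-\frac{1}{n-1}\int_\gamma\theta\Bigr) . \qedhere $$
\end{proof}

\begin{thm}[{\cite[Section 2]{ACS}}]\label{thm:main}
Let $X^n$ be a compact complex manifold with $n\geq2$, and let $\omega$ be a
first-Chern-Einstein metric with Einstein factor $\lambda\not\equiv0$. Then
$\lambda$ has a constant sign $\varepsilon\in\{1,-1\}$, and:
\begin{enumerate}
\item $\eta:=|\lambda|\,\omega$ is a K\"ahler metric in
$2\pi\varepsilon\,c_1(X)$; in particular, $\omega$ is conformally K\"ahler and
$X$ is Fano or anti-Fano;
\item $f:=-n\log|\lambda|$ is a Ricci potential of $\eta$, and
$$ \omega=e^{f/n}\eta,\qquad\lambda=\varepsilon\,e^{-f/n}; $$
for any other Ricci potential, these identities hold up to positive constant
factors;
\item every first-Chern-Einstein metric conformal to $\omega$ is a constant
multiple of $\omega$.
\end{enumerate}
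Conversely, every K\"ahler metric $\eta$ in $2\pi\varepsilon\,c_1(X)$, with
$\varepsilon\in\{1,-1\}$, is conformal to a first-Chern-Einstein metric with
non-zero Einstein factor, unique up to a constant multiple.
\end{thm}

\begin{proof}
(1) The form $\lambda\omega=\Ric(\omega)$ is closed, so $\lambda$ has a constant
sign $\varepsilon$ by Lemma \ref{lem:sign}. Hence
$\eta=|\lambda|\,\omega=\varepsilon\,\Ric(\omega)$ is positive and closed, and
it represents $2\pi\varepsilon\,c_1(X)$.

(2) By \eqref{eq:conf},
$$ \Ric(\eta)=\Ric(\omega)-n\ddbar\log|\lambda|=\varepsilon\eta+\ddbar f . $$
The two identities restate the definitions of $\eta$ and $f$. Any other Ricci
potential differs from $f$ by a constant.

(3) Suppose that $e^u\omega$ is first-Chern-Einstein with Einstein factor
$\lambda'$. By \eqref{eq:conf},
$$ n\ddbar u=\mu\,\omega,\qquad\text{where }\mu:=\lambda-e^u\lambda' . $$
Thus $\mu\omega$ is closed. Moreover, $\mu\leq0$ at a maximum point of $u$, and
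$\mu\geq0$ at a minimum point. Lemma \ref{lem:sign} gives $\mu\equiv0$, so
$\partial\bar\partial u=0$ and $u$ is constant.

For the converse we use the same construction as \cite{ACS}. The
$\partial\bar\partial$-lemma \cite[Corollary 3.2.10]{huybrechts} states that an
exact real $(1,1)$-form on a compact K\"ahler manifold equals $\ddbar f$ for
some real function $f$. Applied to $\Ric(\eta)-\varepsilon\eta$, it provides a
Ricci potential $f$ of $\eta$. By \eqref{eq:conf},
$$ \Ric(e^{f/n}\eta)=\Ric(\eta)-\ddbar f=\varepsilon\eta
   =\varepsilon\,e^{-f/n}\cdot e^{f/n}\eta . $$
So $e^{f/n}\eta$ is first-Chern-Einstein with non-zero Einstein factor, and
uniqueness follows from (3).
\end{proof}

We close with two comments on the hypotheses.

\begin{rmk}
Compactness was not used to obtain $\eta$ and $f$. So on \emph{any} connected
complex manifold of dimension $n\geq2$, a first-Chern-Einstein metric either has
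$\Ric(\omega)=0$ or is globally conformal to the K\"ahler metric
$\pm\Ric(\omega)$. Uniqueness does need compactness. For example, the metric
$\omega=-\ddbar\log(1-|z|^2)$ on the unit ball satisfies
$\Ric(\omega)=-(n+1)\,\omega$, and by \eqref{eq:conf} the metric
$e^{\operatorname{Re}z^1}\omega$ is first-Chern-Einstein as well.
\end{rmk}

\begin{rmk}
The assumption $n\geq2$ is necessary. On an elliptic curve, the metric
$\sqrt{-1}\,e^u\,dz\wedge d\bar z$ is first-Chern-Einstein with
$\lambda=-e^{-u}u_{z\bar z}$, which changes sign whenever $u$ is not constant.
\end{rmk}

\end{document}
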